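\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fin}{fin}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\gl{\mathfrak{gl}}
\def\sln{\mathfrak{sl}}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\OO{\mathbb O}
\def\one{\mathbf 1}
\def\Bb{\mathbf B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cC{\mathcal C}

\begin{document}
\title{Kostant's problem: quantum groups, induction,\\ and two conjectures}
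\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every highest weight, Kostant's problem has the same answer
for the quantized and for the classical enveloping algebra. We also give a
necessary and sufficient condition in terms of the fusion element. In type $A$
we show that the answer survives parabolic induction with a long
one-dimensional block, even when the induced module is reducible. This produces
new positive weights and disproves the Asymptotic Shape Conjecture of Mackaay,
Mazorchuk and Miemietz. Finally, we disprove the Indecomposability Conjecture of
Kildetoft and Mazorchuk for $\sln_n$ with $n\ge12$.
\smallskip

\noindent{\bf Mathematics Subject Classifications (2020).} 17B37, 17B10, 17B35.
\smallskip

\noindent{\bf Key words:} Kostant's problem, quantized enveloping algebra,
fusion element, projective functor, dual canonical basis.
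\end{abstract}

\section{Introduction}

Let $L(\lambda)$ be an irreducible highest weight module over a semisimple Lie
algebra $\g$. Kostant's problem \cite{Jo} asks whether every endomorphism of
$L(\lambda)$ that is locally finite for the adjoint action comes from $U(\g)$.
If so, we call $\lambda$ and $L(\lambda)$ \emph{positive}. The same question
makes sense for the quantized enveloping algebra $\check U_q\g$.

Karolinsky, Stolin and Tarasov \cite{KST} related the quantum problem to the
fusion element $J(\lambda)$. They proved that the weights they call $J$-regular
are positive, and they exhibited two families of such weights. In the first,
$\langle\lambda+\rho,\alpha^\vee\rangle$ is a positive integer for exactly one
positive root $\alpha$. In the second, the roots with this property are the
positive roots of a standard Levi subalgebra.

More is known in the classical case. Gabber and Joseph \cite{GJ} treated
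irreducible parabolic Verma modules. K\aa hrstr\"om \cite{Ka} showed that the
answer is preserved by antidominant parabolic induction. For regular integral
weights of $\sln_n$ the answer depends only on a standard tableau \cite{MS1},
and it can be negative \cite{MS2}. It has been determined for $n\le7$, for
tableaux with two rows, and for the shapes $(n-2,1,1)$ and $(n-3,2,1)$; see
\cite{KMM,CM1,MMM,CM2} and the corrigendum \cite{KM}. Infinite families of
minimal negative examples are given in \cite{CM3}.

Three conjectures have guided this work. K\aa hrstr\"om's conjecture
\cite[Conjecture 1.2]{KMM} describes positivity in terms of the modules
$\theta_xL_y$, where $\theta_x$ is an indecomposable projective functor and
$L_y$ is irreducible. The Indecomposability Conjecture
\cite[Conjecture 2]{KiM} says that in type $A$ these modules are indecomposable
or zero. The Asymptotic Shape Conjecture \cite[Section 6.9]{MMM} says that, for
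a fixed partition $\kappa$ of $m$, almost all tableaux of shape $(n-m,\kappa)$
are positive as $n\to\infty$.

Our first goal is to remove the regularity hypothesis of \cite{KST}. For every
$\g$ and every $\lambda$, we show that the quantum and classical action maps
have cokernels with the same multiplicities (Theorem~\ref{thm-transfer}). Thus
all the classical answers above, positive and negative, hold for
$\check U_q\g$. We then show that positivity is \emph{equivalent} to a weakened
form of $J$-regularity (Theorem~\ref{thm-J}).

Our second goal is to go beyond the known classical answers. We induce from
$\gl_m\oplus\gl_N$ an irreducible highest weight module tensored with an
integral character of $\gl_N$, where $N>m$. The character is allowed to be in
any position, so the induced module is usually reducible. We prove that it has a
unique largest composition factor, and that this factor is positive if and only
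if the initial module is (Theorem~\ref{thm-long}). One implication gives new
positive weights. The other shows that the Asymptotic Shape Conjecture fails,
already for $\kappa=(2,2)$ (Corollary~\ref{cor-shape}).

Finally, we prove that the Indecomposability Conjecture fails for all $n\ge12$
(Theorem~\ref{thm-dec}). The proof rests on an explicit identity between minors
of a $6\times6$ matrix. We do not obtain a combinatorial list of all positive
weights, and K\aa hrstr\"om's conjecture remains open.

Section~\ref{sec-not} fixes notation. Section~\ref{sec-q} deals with quantum
groups, Section~\ref{sec-ind} with induction, and Section~\ref{sec-dec} with the
Indecomposability Conjecture.

\section{Algebra $\check U_q\g$ and intertwining operators}\label{sec-not}

We follow the conventions of \cite{KST}. The ground field $\Bbbk$ is obtained
from $\C(q)$ by adjoining all roots of $q$. The algebra
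$U=\check U_q\g=U^-U^0U^+$ is of simply connected type, and $\h^*$ is the
rational span of the roots. For $\lambda\in\h^*$ we have the Verma module
$M=M(\lambda)$ and its irreducible quotient $L=L(\lambda)$. The letter $V$
denotes an irreducible finite-dimensional module of type $1$, and
$F=\bigoplus_VV\otimes V^*$ is the quantized function algebra. The classical
counterparts of $M,L,V$ are written $M_1,L_1,V_1$.

For $N=M$ and $N=L$, the locally finite part of $\End N$ is
\[
(\End N)_{\fin}\simeq\Hom_U(N,N\otimes F)
=\bigoplus_V\Hom_U(N,N\otimes V)\otimes V^*,
\]
see \cite[Section 3.1]{KST}. The map $U_{\fin}\to(\End M)_{\fin}$ is surjective
\cite{Jbook,JL}. Hence every intertwiner $M\to M\otimes V$ descends to $L$, and
we get maps
\[
p_V:\Hom_U(M,M\otimes V)\to\Hom_U(L,L\otimes V).
\]
The image of $U_{\fin}$ in $(\End L)_{\fin}$ is
$\bigoplus_V(\operatorname{Im}p_V)\otimes V^*$. So $\lambda$ is positive exactly
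when every $p_V$ is onto. The same statements hold for $U(\g)$, and moreover
\begin{equation}\label{eq-verma}
\dim\Hom_\g(M_1,M_1\otimes V_1)=\dim V_1[0];
\end{equation}
see \cite{Jo} and \cite[Kapitel 7]{Ja}.

Let $K_\lambda\subset U^-$ be the kernel of the Shapovalov form, and let
$\widetilde K_\lambda\subset U^+$ be its image under the Chevalley involution.
Taking the coefficient of the highest weight vector defines a bijection
\[
\Theta:\Hom_U(L,L\otimes F)\to F[0]^{K_\lambda+\widetilde K_\lambda}
\]
\cite[Section 3.1]{KST}. It carries composition of intertwiners to a product
$\star_\lambda$.

The fusion element $J$ is the inverse of the Shapovalov form. We regard it as a
rational function on the torus $\mathbb T=\operatorname{Spec}U^0$. At the
generic point $\Lambda$ of $\mathbb T$, the singular vectors of weight $\Lambda$
in $M(\Lambda)\otimes V$ are the vectors $J(\one\otimes f)$ with $f$ of weight
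zero.

\section{Kostant's problem for quantum groups}\label{sec-q}

\subsection{Comparison with the classical case}

Drinfeld's theorem is a familiar tool for comparing highest weight modules; see
\cite{EK} for a much more general setting. We apply it to the maps $p_V$.

\begin{theorem}\label{thm-transfer}
For all $\lambda\in\h^*$ and all $V$, the source, the target and the image of
$p_V$ have the same dimensions as their classical counterparts. In particular,
$\lambda$ is positive for $\check U_q\g$ if and only if it is positive for
$U(\g)$.
\end{theorem}

\begin{proof}
Embed $\Bbbk$ into $\K=\C((\hbar))$ by $q^s\mapsto e^{s\hbar}$. The dimensions
in question do not change under extension of scalars.

By Drinfeld's theorem \cite{Dr}, the $\hbar$-adic quantum group is isomorphic to
$U(\g)[[\hbar]]$ as an algebra. The isomorphism can be chosen to be the identity
modulo $\hbar$ and on the Cartan subalgebra. The two coproducts are then
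conjugate by an invertible element $\Phi\in(U(\g)\otimes U(\g))[[\hbar]]$. They
agree on the Cartan subalgebra, so $\Phi$ has weight zero.

Let $N$ be a module in the classical category $\cO$ with weights in $\h^*$, and
put $N^\sharp=N\otimes\K$. Its weight spaces are finite-dimensional. Therefore
every homogeneous element of $U(\g)[[\hbar]]$ acts on $N^\sharp$, and $N^\sharp$
becomes a $U$-module.

Fix two weights $\beta,\gamma$. The operators
$N^\sharp[\beta]\to N^\sharp[\gamma]$ induced by $U(\g)[[\hbar]]$ form a
finitely generated $\C[[\hbar]]$-module. By Nakayama's lemma, it is generated by
monomials in the classical Chevalley generators, and also by monomials in the
quantum ones. Hence a weight-graded $\K$-subspace of $N^\sharp$ is $U$-stable if
and only if it is $\g$-stable.

Applying this to graphs of linear maps gives
$\Hom_{U\otimes\K}(N^\sharp,N'^\sharp)=\Hom_\g(N,N')\otimes\K$. It also shows
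that $L_1^\sharp$ and $V_1^\sharp$ are irreducible, and that $M_1^\sharp$ is a
highest weight module with the character of a Verma module. So these three
modules are the scalar extensions of $L$, $V$ and $M$.

Finally, $\Phi$ gives an isomorphism
$N^\sharp\otimes V_1^\sharp\simeq(N\otimes V_1)^\sharp$, natural in $N$. Thus
the diagram
\[
\Hom(M,M\otimes V)\longrightarrow\Hom(M,L\otimes V)
\longleftarrow\Hom(L,L\otimes V)
\]
and its classical version become isomorphic over $\K$. The right arrow is
injective, and the left arrow is its composite with $p_V$. The theorem follows.
\end{proof}

\subsection{Regularity of the fusion element}

Let $R$ be the local ring of $\mathbb T$ at $q^{\lambda}$. We say that
$f\in F[0]$ \emph{extends at $\lambda$} if it is the value at $q^\lambda$ of an
element $\tilde f\in F[0]\otimes R$ such that $J(\one\otimes\tilde f)$ has
coefficients in $R$. The $J$-regularity of \cite{KST} requires the constant
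family $\tilde f=f$ to be regular in this way, for every $f$ killed by
$\widetilde K_\lambda$.

\begin{theorem}\label{thm-J}
An element $f\in F[0]$ extends at $\lambda$ if and only if it lies in the image
of $U_{\fin}$ in
$(\End L(\lambda))_{\fin}\simeq F[0]^{K_\lambda+\widetilde K_\lambda}$.
Consequently, $\lambda$ is positive if and only if every element of
$F[0]^{K_\lambda+\widetilde K_\lambda}$ extends at $\lambda$.

If $\tilde f_1,\tilde f_2$ are extensions of $f_1,f_2$, then the generic star
product $\tilde f_1\star\tilde f_2$ is regular at $q^\lambda$, with value
$f_1\star_\lambda f_2$.
\end{theorem}

\begin{proof}
It suffices to replace $F$ by $V$. Identify all Verma modules with $U^-$. The
singular vectors of weight $\Lambda$ in $M(\Lambda)\otimes V$ form the kernel of
a finite matrix whose entries are regular functions of $\Lambda\in\mathbb T$.

At the generic point this kernel has dimension $\dim V[0]$. At $q^\lambda$ it
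has the same dimension, by \eqref{eq-verma} and Theorem~\ref{thm-transfer}. So
the matrix has the same rank at the generic and the closed point of
$\operatorname{Spec}R$. Its kernel over $R$ is therefore a direct summand, whose
fibre is the whole kernel at $q^\lambda$.

The elements of the kernel over $R$ are exactly the regular vectors
$J(\one\otimes\tilde f)$, and $\tilde f$ is the leading coefficient of such a
vector. Hence the elements that extend are the leading coefficients of
intertwiners $M\to M\otimes V$. These form the image of $\Theta\circ p_V$.

For the last assertion, note that a composite of regular families of
intertwiners is regular. Specialization and descent to $L$ both respect
composition.
\end{proof}

By Theorem~\ref{thm-transfer}, the statements on positivity below hold for
quantum groups as well. From now on we work over $\C$.

\section{Induction with a long block}\label{sec-ind}

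\subsection{Preliminaries on $\gl_n$}

Put $U_n=U(\gl_n)$. Kostant's problem for $\gl_n$ is the same as for $\sln_n$.
For $a\in\mathbb Z^n$, let $L(a)$ be the irreducible module of highest weight
$(a_1,a_2+1,\dots,a_n+n-1)$. The \emph{content} of $a$ records how often each
integer occurs in it.

The associated variety of $\Ann L(a)$ is the closure of a nilpotent orbit
$\OO(a)$, whose dimension is twice the Gelfand--Kirillov dimension of $L(a)$.
Its Jordan type is given by the Robinson--Schensted shape \cite{BV}. In
particular, the number of Jordan blocks is the maximal length of a strictly
decreasing subsequence of $a$.

Let $\cE_k$ be the translation functor that changes an entry $k+1$ into $k$, and
let $\cF_k$ be its biadjoint. We recall the signature rule \cite{BK,CR}. Among
the entries $k$ and $k+1$ of $a$, repeatedly cancel a $k+1$ that is immediately
followed by a $k$. If no $k+1$ remains, then $\cE_kL(a)=0$. Otherwise
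$\cE_kL(a)$ has irreducible top and socle $L(a')$, where $a'$ is obtained by
lowering the leftmost remaining $k+1$. In this case $\OO(a')=\OO(a)$. The rule
for $\cF_k$ raises the rightmost remaining $k$.

\begin{lemma}\label{lem-wall}
Let $T$ be a translation functor from a regular integral block to an integral
block. If $L$ is positive and $TL\ne0$, then $TL$ is positive.
\end{lemma}

\begin{proof}
By adjunction, $L$ is positive if and only if every homomorphism $\theta L\to L$,
with $\theta$ a projective functor, is the value of a natural transformation;
compare \cite[Section 2.6]{CM3}.

Put $L'=TL$ and let $f:\theta L'\to L'$. By adjunction again, $f=\eta_L$ for
some $\eta:\theta T\to T$. Let $T^*$ be the adjoint of $T$, and let
$\epsilon:T^*L'\to L$ be the counit. The functor $TT^*$ is a direct sum of
copies of the identity \cite{BG}. So the surjection $T\epsilon:TT^*L'\to L'$ and
a section $\sigma$ of it are both values of natural transformations. Hence so is
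$f=T\epsilon\circ\eta_{T^*L'}\circ\theta\sigma$.
\end{proof}

Fix $L=L(a)$ and put $B=U_n/\Ann L$. A Harish-Chandra bimodule is called
\emph{small} if its associated variety lies in the boundary of $\OO(a)$. An
inclusion $B\subset B'$ of Harish-Chandra bimodules is called \emph{admissible}
if $B'/B$ is small and $B'$ has no nonzero small subbimodule.

\begin{lemma}\label{lem-adm}
The inclusion $B\subset(\End L)_{\fin}$ is admissible, and every admissible
extension of $B$ embeds into it. Thus $L$ is positive if and only if $B$ has no
proper admissible extension.
\end{lemma}

\begin{proof}
The left and right annihilators of a small bimodule are not contained in
$\Ann L$. An ideal $I\not\subset\Ann L$ satisfies $IL=L$ and kills no nonzero
vector of $L$. So $(\End L)_{\fin}$ has no nonzero small subbimodule. Its
quotient by $B$ is small because, in type $A$, the two algebras have the same
ring of fractions \cite[9.1]{Jo}.

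Now let $B\subset B'$ be admissible, and let $I_l,I_r$ be the left and right
annihilators of $B'/B$. For $s\in B'$ and $v=\sum_iu_iv_i$ with $u_i\in I_r$,
put $sv=\sum_i(su_i)v_i$. Then $u(sv)=(us)v$ for all $u\in I_l$. This property
determines $sv$, so we obtain a well-defined bimodule map
$B'\to(\End L)_{\fin}$. Its kernel meets $B$ trivially. Hence the kernel is
small, and so it is zero.
\end{proof}

We also need duality over an Auslander regular ring $S$, which will be an
enveloping algebra or a Weyl algebra; see \cite[Appendix IV]{Bj}. The
\emph{grade} of a finitely generated module is the codimension of its
characteristic variety. A module is \emph{pure} if all its nonzero submodules
have the same grade. For $Q$ pure of grade $j$, put
$Q^{**}=\Ext^j_S(\Ext^j_S(Q,S),S)$. The following facts are standard.
\begin{itemize}
\item[(A1)] The module $Q^{**}$ is pure, and the natural map $Q\to Q^{**}$ is
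injective with cokernel of grade at least $j+2$.
\item[(A2)] If $Q'$ has grade at least $j+2$, then
$\Hom_S(Q',Q^{**})=\Ext^1_S(Q',Q^{**})=0$.
\end{itemize}

\subsection{The induction theorem}

Let $b\in\mathbb Z^m$ have distinct entries. Let $y=(c+N,\dots,c+2,c+1)$ be a
run of $N$ consecutive integers, let $Y$ be the set of its entries, and put
$n=m+N$. Consider the irreducible $\gl_m\oplus\gl_N$-module with the same
highest weight as $L(b,y)$. It is one-dimensional over $\gl_N$. Let $P(b,y)$ be
the $\gl_n$-module parabolically induced from it.

\begin{theorem}\label{thm-long}
Assume that $N>m$. Then $P(b,y)$ has exactly one composition factor $L$ of
maximal Gelfand--Kirillov dimension. The module $L$ is positive if and only if
the $\gl_m$-module $L(b)$ is positive.
\end{theorem}

When $y$ lies above all entries of $b$, the module $P(b,y)$ is irreducible, and
the statement is a case of K\aa hrstr\"om's theorem \cite{Ka}. Our proof uses
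Howe duality in the manner of Kraft and Procesi \cite{KP} and of Levasseur and
Stafford \cite{LS}.

After tensoring with a character, we may assume that $\gl_N$ acts trivially on
the inducing module. Let $X$ be the space of $n\times m$ matrices, and let $\cD$
be its ring of differential operators with the order filtration. Put $G=GL_m$.
The formulas
\[
\nu(e_{ij})=\sum_kx_{ik}\partial_{jk},\qquad
\mu(e_{kl})=\sum_ix_{ik}\partial_{il}
\]
define commuting homomorphisms $\nu:U_n\to\cD$ and $\mu:U_m\to\cD$. By the first
fundamental theorem of invariant theory, $\cD^G=\nu(U_n)$.

Write points of $T^*X$ as pairs $(x,\xi)$, where $\xi$ is an $m\times n$ matrix.
Up to transposition, the symbols of $\nu$ and $\mu$ are the maps
$\nu(x,\xi)=x\xi$ and $\mu(x,\xi)=\xi x$.

In any fibre of $\mu$, the pairs with $\operatorname{rk}x=m-k$ form a set of
dimension at most
\[
\bigl(nm-k(n-m+k)\bigr)+\bigl(nm-m(m-k)\bigr)=2nm-m^2-k(n-2m+k).
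\]
The same bound holds with $\xi$ in place of $x$. Since $n>2m$, the map $\mu$ is
flat. Moreover, in each fibre the pairs of matrices of rank $m$ have a
complement of codimension at least $2$. By flatness, $\gr\cD$ is a free graded
module over $\gr U_m$. So $\cD$ is free as a left and as a right $U_m$-module.

Put $Z=\mu^{-1}\bigl(\overline{\OO(b)}\bigr)$. Let $Z^\circ\subset Z$ consist of
the pairs of rank $m$ with $\xi x\in\OO(b)$. Nilpotent orbits have even
dimension, so $Z^\circ$ is dense and
\begin{equation}\label{eq-codim}
\operatorname{codim}_Z(Z\setminus Z^\circ)\ge2.
\end{equation}
On $Z^\circ$ we have $\operatorname{rk}(x\xi)^{i+1}=\operatorname{rk}(\xi x)^i$
for all $i\ge0$. Therefore $\nu(Z^\circ)$ is a single nilpotent orbit $\OO$, and
it has $N$ Jordan blocks. For $U_n$-bimodules, the word ``small'' will refer to
$\OO$.

Put
\[
C=U_m/\Ann L(b),\qquad\cM=\cD\otimes_{U_m}C,\qquad B=\cM^G.
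\]
Then $B$ is a quotient algebra of $U_n$, and $\cM$ is a $(\cD,B)$-bimodule. For
an admissible extension $C\subset C'$, possibly $C'=C$, define $\cM'$ and $B'$
in the same way. Let $\tau$ be the antiautomorphism $e_{ij}\mapsto e_{ji}$. It
preserves the annihilator of every irreducible highest weight module.

\begin{lemma}\label{lem-lift}
\begin{enumerate}
\item[\rm(a)] The $\cD$-module $\cM'$ is pure, with characteristic variety $Z$.
The associated variety of $B$ is $\overline{\OO}$.
\item[\rm(b)] The bimodule $B'$ has no nonzero small subbimodule. The quotient
$B'/B$ is small, and it is nonzero if $C'\ne C$.
\item[\rm(c)] $B=U_n/\tau(\Ann P(b,y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left module $C'$ is pure. Indeed, the sum of its submodules of larger
grade is a small subbimodule. Flat base change commutes with $Q\mapsto Q^{**}$,
so $\cM'$ is pure by (A1).

For any Harish-Chandra $U_m$-bimodule $Q$ with a $G$-stable good filtration, we
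have
\begin{equation}\label{eq-gr}
\gr(\cD\otimes_{U_m}Q)=\mu^*\gr Q,\qquad
\gr\bigl((\cD\otimes_{U_m}Q)^G\bigr)=(\mu^*\gr Q)^G.
\end{equation}
The last module is finitely generated over $\C[\gl_n]$. Hence
$(\cD\otimes_{U_m}Q)^G$ is a Harish-Chandra bimodule. Formula \eqref{eq-gr} also
gives the two varieties in (a).

(b) Let $I\subset B'$ be a small subbimodule. Then $\cD I\subset\cM'$ is a
quotient of $\cD\otimes_{U_n}I$. So its characteristic variety lies in $Z$ and
misses $\nu^{-1}(\OO)\supset Z^\circ$. By purity, $I=0$.

Next, $B'/B=(\cD\otimes_{U_m}Q)^G$ with $Q=C'/C$. Pairs of rank $m$ are dense in
every fibre of $\mu$. Over the boundary of $\OO(b)$, such pairs are mapped by
$\nu$ to the boundary of $\OO$. By \eqref{eq-gr}, $B'/B$ is small.

If $Q\ne0$, the support of $\mu^*\gr Q$ contains a pair of rank $m$. The
$G$-orbit of this pair is closed and free. The restriction of $\mu^*\gr Q$ to it
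has nonzero invariants, and they lift because $G$ is reductive. So $B'\ne B$.

(c) The set $X^\circ$ of matrices of rank $m$ is the $GL_n$-orbit of the matrix
$x_0$ with top block $1$ and bottom block $0$. Let $\mathfrak m$ be the ideal of
$x_0$. As a right $U_n$-module, $\cD/\mathfrak m\cD$ is generated by the class
$\delta$ of $1$, with the defining relations $\delta\nu(e_{ij})=0$ for $i>m$.
Also $\delta\mu(u)=\delta\nu(\tau u)$ for $u\in U_m$.

Therefore $\tau$ turns the right module $\cM/\mathfrak m\cM$ into the left
module parabolically induced from $C$. The latter has the same annihilator as
$P(b,y)$. Hence $\tau(\Ann P(b,y))$ is the largest ideal of $U_n$ that maps to
zero in $\cM/\mathfrak m\cM$. In particular, it contains the kernel of
$U_n\to B$.

By $GL_n$-equivariance, the image of this ideal in $\cM$ vanishes on $X^\circ$.
The $\cD$-submodule generated by the image thus has characteristic variety in
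$Z\setminus Z^\circ$. It is zero by (a).
\end{proof}

\begin{lemma}\label{lem-unique}
The module $P(b,y)$ has exactly one composition factor $L$ with orbit $\OO$,
counted with multiplicity. We have $B=U_n/\Ann L$. If all entries of $b$ lie in
$Y$, then $P(b,y)=L$.
\end{lemma}

\begin{proof}
Call a composition factor \emph{large} if its orbit is $\OO$. By
Lemma~\ref{lem-lift}, large factors exist, and all other factors have orbits in
the boundary of $\OO$.

Suppose first that all entries of $b$ lie in $Y$. Every factor has the form
$L(a',a'')$, where $a''$ is strictly decreasing, of length $N$, with entries in
$Y$. So $a''=y$. Then every factor meets the top graded piece of $P(b,y)$ for
the centre of $\gl_m\oplus\gl_N$. This piece is irreducible, hence so is
$P(b,y)$.

In general, we can move all entries of $b$ into $Y$ while keeping them distinct.
Each step either lowers an entry $k+1$ to $k\ge\min Y$, or raises an entry $k$
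to $k+1\le\max Y$. The two kinds of step are symmetric, so consider a lowering
step $b\to b'$. It preserves $\OO(b)$, and $\cE_kP(b,y)=P(b',y)$ because
$\cE_kL(y)=0$. It is enough to show that $\cE_k$ kills no large factor $L(a)$.
Then the number of large factors cannot decrease along the steps, and at the end
it equals one.

If $k\ne\max Y$, then $a$ has more entries $k+1$ than entries $k$, so
$\cE_kL(a)\ne0$. Let $k=\max Y$. Then each of $k$ and $k+1$ occurs once in $a$.

Let $\ell$ be the maximal length of a strictly decreasing subsequence of $a$
with values in $Y$. The crystal operators with $j,j+1\in Y$ take $a$ to a word
in which only $\ell$ elements of $Y$ occur, namely the highest weight word in
its component. On the other hand, the corresponding functors $\cE_j,\cF_j$ kill
$L(y)$. So they take $P(b,y)$ to modules whose content involves all of $Y$.
Hence $\ell=N$.

If $\cE_kL(a)=0$, then $k+1$ precedes $k$ in $a$. We obtain a strictly
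decreasing subsequence of length $N+1$. This is impossible, since $\OO$ has $N$
Jordan blocks.

It remains to identify $B$. A composition series gives ideals $I_1,I_2$, with
$U_n/I_1$ and $U_n/I_2$ small, such that $I_1(\Ann L)I_2$ kills $P(b,y)$. By
Lemma~\ref{lem-lift}, the algebra $U_n/\Ann P(b,y)$ has no nonzero small ideal.
So the image of $(\Ann L)I_2$ in it is zero, and then so is the image of
$\Ann L$. Thus $\Ann P(b,y)=\Ann L=\tau(\Ann L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-long}]
The first assertion is contained in Lemma~\ref{lem-unique}. If $L(b)$ is not
positive, then $C$ has a proper admissible extension. By
Lemma~\ref{lem-lift}(b), so does $B$. Hence $L$ is not positive.

Now let $L(b)$ be positive. The module $C^{**}$ is a Harish-Chandra bimodule, as
one sees from resolutions by bimodules $V\otimes U_m$ with $V$
finite-dimensional. By (A1), the inclusion $C\subset C^{**}$ is admissible. So
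$C=C^{**}$ by Lemma~\ref{lem-adm}, and flat base change gives $\cM=\cM^{**}$.

Put $A=(\End L)_{\fin}$ and $Q=A/B$. Consider the exact sequence of left
$\cD$-modules
\[
\Tor_1^B(\cM,Q)\to\cM\to\cM\otimes_BA\to\cM\otimes_BQ\to0.
\]
Compute the two outer terms with a filtered free resolution of $Q$. Their
associated graded modules are subquotients of $\Tor_i^{\gr B}(\gr\cM,\gr Q)$.
Since $Q$ is small, they are supported in $Z\setminus Z^\circ$.

By \eqref{eq-codim} and (A2), the map $\cM\to\cM\otimes_BA$ is injective and has
a unique $\cD$-linear retraction $\pi$. By uniqueness, $\pi$ commutes with $G$.
Hence $a\mapsto\pi(1\otimes a)$ is a retraction of $A$ onto $\cM^G=B$ as left
$B$-modules.

Its kernel is isomorphic to $Q$, so it is killed by an ideal not contained in
$\Ann L$. Such an ideal kills no nonzero endomorphism of $L$. Therefore $Q=0$.
\end{proof}

\begin{remark}
The condition $N>m$ cannot be relaxed to $N\ge m$. For $b=(4,1)$ and $y=(3,2)$,
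the module $L(b)$ is finite-dimensional. The largest factor of $P(b,y)$ is
$L(3,1,4,2)$, which is not positive \cite{MS2}.
\end{remark}

\begin{remark}
One finds $L$ by undoing the steps in the proof of Lemma~\ref{lem-unique} with
the signature rule. For example, $b=(9,7,1,8)$ and $y=(6,5,4,3,2)$ give the
positive $\sln_9$-module $L(6,5,1,7,9,8,4,3,2)$, of shape $(5,3,1)$. For no $j$
is this shape the union of the shapes formed by the entries $\le j$ and the
entries $>j$. So the module is not obtained from smaller rank by \cite{Ka}. The
theorem can be iterated, placing each new run inside the previous one. This
yields positive regular weights whose shapes have any number of rows.
\end{remark}

\subsection{Application to tableaux with a long first row}

Given a standard tableau $T$, list its rows from top to bottom, each in
decreasing order, and call the result $a(T)$. The annihilators of the modules
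$L(a(T))$ are the primitive ideals with a fixed regular integral central
character. Call $T$ positive if $L(a(T))$ is. Let $\pi(\kappa)$ be the
proportion of positive tableaux of shape $\kappa$. By \cite{MS1}, it is also the
proportion of positive permutations in the corresponding two-sided cell.

\begin{corollary}\label{cor-shape}
For every partition $\kappa$ of $m$,
\[
\limsup_{n\to\infty}\pi(n-m,\kappa)\le\pi(\kappa).
\]
So the Asymptotic Shape Conjecture fails for every $\kappa$ that has a
non-positive tableau. For instance, $\limsup_n\pi(n-4,2,2)\le\frac12$.
\end{corollary}

\begin{proof}
Let $T$ have shape $(N,\kappa)$, where $N=n-m>m$. Let $K$ be the set of entries
below the first row, and let $T^-$ be the standard tableau of shape $\kappa$
defined by their relative order. Assume that $K$ contains no two consecutive
integers.

Replace each entry $k$ of $a(T)$ by the number of first-row entries that are at
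most $k$. The result is $(y,b)$, where $y=(N,\dots,1)$. The entries of $b$ are
distinct, lie in $Y$, and have the same relative order as those of $a(T^-)$.
Each $k\in K$ has been merged with $k-1$, which precedes it in $a(T)$. So
translation to the walls takes $L(a(T))$ to $L(y,b)$.

Suppose that $T$ is positive. Then so is $L(y,b)$, by Lemma~\ref{lem-wall}. The
diagram automorphism reverses and negates sequences, up to a shift. So
Theorem~\ref{thm-long} and the last assertion of Lemma~\ref{lem-unique} show
that $L(b)$ is positive. Hence $T^-$ is positive.

If $\min K>2m$, then every tableau $T^-$ of shape $\kappa$ occurs with the given
$K$. Among all $m$-subsets of $\{1,\dots,n\}$, the proportion satisfying both
conditions on $K$ tends to $1$. This proves the inequality. Finally, one of the
two tableaux of shape $(2,2)$ has $a(T)=(3,1,4,2)$.
\end{proof}

\section{Translations of irreducible modules}\label{sec-dec}

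As usual, $L_y$ and $\theta_x$, for $x,y\in S_n$, denote the irreducible objects
and the indecomposable projective endofunctors of the principal block of $\cO$.

\begin{theorem}\label{thm-dec}
For every $n\ge12$ there are $x,y\in S_n$ such that the $\sln_n$-module
$\theta_xL_y$ is a direct sum of two nonzero submodules.
\end{theorem}

The idea is to translate into a block where decompositions are governed by a
single nilpotent operator. The size of the space on which it acts is a structure
constant of the canonical basis. We show that this constant can be too large for
one Jordan block.

\subsection{An identity for minors}

Let $\mathsf N$ be the group of upper unitriangular $6\times6$ matrices. Let
$\mathfrak n$ be its Lie algebra, with Chevalley generators $e_1,\dots,e_5$. Let
$\Bb$ be the canonical basis of $U(\mathfrak n)$, and let $\Bb^*$ be the dual
basis of $\C[\mathsf N]$. Products of elements of $\Bb^*$ are nonnegative
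integer combinations of $\Bb^*$ \cite{Lu}.

The transpose of left multiplication by $e_i$ is the derivation $\partial_i$
that adds row $i+1$ to row $i$. We write $f'=\partial_3f$. Let $[i_1\dots i_k]$
be the minor in the first $k$ rows and the columns $i_1,\dots,i_k$. These minors
belong to $\Bb^*$, and $[123]=1$.

A product $[I][J]$ with $|I|\le|J|$ expands by the following rule
\cite{LM,RS}. Place the points of the symmetric difference of $I$ and $J$ on a
line. Consider the noncrossing diagrams with $|I\setminus J|$ cups and no free
point under a cup. Such diagrams label elements of $\Bb^*$, and $[I][J]$ is the
sum of those in which every cup joins a point of $I$ to a point of $J$.

Put
\[
p_1=[145],\qquad p_2=[236],\qquad p_3=[456],\qquad u=p_1p_2-p_3.
\]
The function $u$ is one of the two quadratic cluster variables of the
Grassmannian of $3$-planes in $\C^6$ \cite{Sc}. Cluster monomials belong to the
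dual canonical basis \cite{KKKO}, so $u$ and $u^2$ lie in $\Bb^*$. Note that
$\partial_iu=0$ for $i\ne3$.

\begin{proposition}\label{prop-minors}
We have $\partial_3^4(u^2)\ne0$ and $\partial_3^5(u^2)=0$. Moreover,
\[
\partial_3(u^2)=4f_1+4f_2+f_3,
\]
where $f_1,f_2,f_3$ are nonzero nonnegative integer combinations of $\Bb^*$.
\end{proposition}

\begin{proof}
Write $\langle ij,kl\rangle$ for the diagram on the points $1,\dots,6$ with cups
$ij$ and $kl$. Put
\[
D_0=\langle25,34\rangle,\quad D_1=\langle12,34\rangle,\quad
D_2=\langle34,56\rangle,\quad D_3=\langle12,56\rangle.
\]
The rule gives
\begin{align*}
[23][1456]&=D_0+D_1,&[45][1236]&=D_0+D_2,\\
[46][1235]&=D_2+\langle36,45\rangle,&[56][1234]&=\langle36,45\rangle,\\
[26][1345]&=D_3+\langle23,56\rangle,&[36][1245]&=D_2+\langle23,56\rangle.
\end{align*}
It also shows that the two functions
\[
h_1=[23]p_1-[45][123],\qquad h_2=[1236]p_1-[1456][123]
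\]
lie in $\Bb^*$. Their cups are $12,34$ and $34,56$, respectively.

Expansion along the last row gives
\[
[abc][ijk]'-[abc]'[ijk]=[ij][abck]-[ik][abcj]+[jk][abci].
\]
Take $abc=123$ and $abc=145$, with $ijk=456$ and $ijk=236$. We obtain
\begin{align*}
p_3'&=D_0,&p_1p_3'-p_1'p_3&=[45][1456],\\
p_2'&=[23][1236],&p_1p_2'-p_1'p_2&=D_0+D_1+D_2-D_3.
\end{align*}
Put $w=p_1'p_2-D_3$. Then
\[
u'=p_1'p_2+p_1p_2'-D_0=2w+D_1+D_2+D_3.
\]
Next,
\[
h_1h_2=p_1^2p_2'-p_1(2D_0+D_1+D_2)+(p_1D_0-p_1'p_3)=p_1w-p_1'p_3.
\]
It follows that
\[
uw=p_2(h_1h_2+p_1'p_3)-p_3(p_1'p_2-D_3)=p_2h_1h_2+p_3D_3.
\]
Therefore
\[
\partial_3(u^2)=4\,p_2h_1h_2+4\,p_3D_3+2u(D_1+D_2+D_3).
\]
Each term on the right is a positive multiple of a product of elements of
$\Bb^*$. Finally, $p_i''=0$ for all $i$. So $u''=2p_1'p_2'\ne0$ and $u'''=0$,
which gives the first assertion.
\end{proof}

The function $w$ has the same weight as Leclerc's imaginary vector in type $A_5$
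\cite{Le}. That example led us to consider $u$.

Let $\beta_0\in\Bb$ be dual to $u^2$. For $\beta\in\Bb$, let $c_\beta(v)$ be the
coefficient of $\beta_0$ in $e_3\beta$, computed in the quantized enveloping
algebra of $\mathfrak n$. Then $c_\beta(1)$ is the coefficient in
$\partial_3(u^2)$ of the element dual to $\beta$.

\begin{corollary}\label{cor-beta}
There is $\beta\in\Bb$ such that $c_\beta(1)\ge4$ and all exponents of $v$ in
$c_\beta(v)$ lie between $-2$ and $2$.
\end{corollary}

\begin{proof}
The largest $\varepsilon$ with $\partial_3^\varepsilon(u^2)\ne0$ is
$\varepsilon=4$. By \cite[Section 5]{Kas}, exactly one $c_\beta(v)$ equals the
quantum integer $v^3+v+v^{-1}+v^{-3}$. All the others lie in
$v^{2-\varepsilon}\mathbb Z[v]$ and are invariant under $v\mapsto v^{-1}$. The
exceptional $\beta$ has $c_\beta(1)=4$, so it cannot account for both $4f_1$ and
$4f_2$ in Proposition~\ref{prop-minors}.
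\end{proof}

\subsection{Proof of Theorem~\ref{thm-dec}}

Consider the blocks of $\cO$ for $\gl_n$ that contain the modules $L(a)$ with
$a\in\{1,\dots,6\}^n$. The functors $\cE_i,\cF_i$, $1\le i\le5$, make their
Grothendieck group into the $\sln_6$-module $(\C^6)^{\otimes n}$. The weight
spaces correspond to contents.

Let $\cC$ be the parabolic subcategory for the Levi subalgebra
$\gl_3^{\oplus4}\oplus\gl_1^{\oplus(n-12)}$. Its Grothendieck group is
$(\Lambda^3\C^6)^{\otimes4}\otimes(\C^6)^{\otimes(n-12)}$, with highest weight
\[
\lambda=(n-8,4,4,0,0,0).
\]
The part of $\cC$ of content $\lambda$ is semisimple, with a single irreducible
object $L_\lambda$. We use three known consequences of Kazhdan--Lusztig theory.
\begin{itemize}
\item[(B1)] On each block of $\cO$, an element $\beta\in\Bb$ acts either by zero
or as the class of an indecomposable projective functor $\theta_\beta$. Indeed,
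these classes form the canonical basis of the Schur algebra \cite{BG}, and the
map to the Schur algebra respects canonical bases \cite{SV}.
\item[(B2)] Let $f\in\Bb^*$ be killed by
$\partial_i^{\lambda_i-\lambda_{i+1}+1}$ for all $i$. Then there is an
irreducible $L\in\cC$ such that, for all $z\in U(\mathfrak n)$, the coefficient
of $[L_\lambda]$ in $z[L]$ is $\langle z,f\rangle$ \cite{Br,BK}.
\item[(B3)] Both statements lift to the graded category, with the quantized
enveloping algebra in place of $U(\mathfrak n)$ and with $v$ acting as the
grading shift \cite{BLW}.
\end{itemize}

By Proposition~\ref{prop-minors}, statement (B2) applies to $f=u^2$. Let $L$ be
the corresponding module; its content is $(n-10,2,2,2,2,2)$. Take $\beta$ from
Corollary~\ref{cor-beta} and put $W=\theta_\beta L$. The module $W$ has content
$\lambda-\alpha_3$.

The object $P=\cF_3L_\lambda$ is projective in $\cC$ and has an irreducible top
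$S$. Since $\lambda_3-\lambda_4=4$, we have $\End P=\C[t]/(t^4)$
\cite[Proposition 5.20]{CR}, where $t$ has degree $2$. By adjunction,
$\Hom(P,W)=\Hom(L_\lambda,\cE_3\theta_\beta L)$. Up to a shift, this space has
graded dimension $c_\beta(v)$.

We claim that every irreducible submodule or quotient $S'$ of $W$ is isomorphic
to $S$. Suppose not. Then $\Hom(P,S')=0$, so $\cE_3S'=0$. The other $\cE_i$ kill
$S'$ for weight reasons. Thus $[S']$ is a highest weight vector of weight
$\lambda-\alpha_3$, and no composite of the functors $\cE_i,\cF_i$ takes $S'$ to
a nonzero object of content $\lambda$. By adjunction, $L$ is a subquotient of
$\theta_\beta^*S'$, so $L$ has the same property. This contradicts (B2), because
$u^2\ne0$.

The quotient functor $\Hom(P,-)$ is fully faithful on objects whose top and
socle are sums of copies of $S$. Hence
\[
\End W\simeq\End_{\C[t]}\Hom(P,W).
\]
If $W$ were indecomposable, then $t$ would act on $\Hom(P,W)$ by a single Jordan
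block, of size $c_\beta(1)\ge4$. The extreme degrees of $\Hom(P,W)$ would then
differ by at least $6$. By Corollary~\ref{cor-beta}, they differ by at most $4$.
So $W$ is decomposable.

It remains to pass to the principal block. Let $T_1$ be the translation functor
from it to the block of $L$, and write $L=T_1L_y$. Let $T_2$ be the translation
functor from the block of $W$ to the principal block.

The functor $T_1$ preserves dominant Verma modules, and $T_2$ preserves
indecomposable projectives. Hence $T_2\theta_\beta T_1$ takes the dominant Verma
module to an indecomposable projective. By \cite{BG}, it is isomorphic to some
$\theta_x$. Since $T_2$ is faithful, the module $\theta_xL_y=T_2W$ is
decomposable.\qed

\medskip

The module $L_y$ found here is not positive; see \cite[Section 1.2]{KM}.
K\aa hrstr\"om's conjecture predicts that, for a Duflo involution $d$, the
module $L_d$ is positive exactly when the nonzero modules $\theta_xL_d$ are
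pairwise non-isomorphic. Theorem~\ref{thm-dec} does not contradict this. It does
show that a proof cannot go through the Indecomposability Conjecture, as was
proposed in \cite{KMM}. By Theorem~\ref{thm-transfer}, a proof of
K\aa hrstr\"om's conjecture would settle Kostant's problem for the same weights
of $\check U_q\g$.

\small
\begin{thebibliography}{99}

\bibitem{BV} D.~Barbasch, D.~Vogan, Primitive ideals and orbital integrals in
complex classical groups, Math. Ann. 259 (1982).

\bibitem{BG} J.~Bernstein, S.~Gelfand, Tensor products of finite and infinite
dimensional representations of semisimple Lie algebras, Compositio Math. 41
(1980).

\bibitem{Bj} J.-E.~Bj\"ork, Analytic $\mathcal D$-modules and applications,
Kluwer, 1993.

\bibitem{Br} J.~Brundan, Dual canonical bases and Kazhdan--Lusztig polynomials,
J. Algebra 306 (2006).

\bibitem{BK} J.~Brundan, A.~Kleshchev, Representations of shifted Yangians and
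finite $W$-algebras, Mem. Amer. Math. Soc. 196 (2008).

\bibitem{BLW} J.~Brundan, I.~Losev, B.~Webster, Tensor product categorifications
and the super Kazhdan--Lusztig conjecture, Int. Math. Res. Not. (2017).

\bibitem{CR} J.~Chuang, R.~Rouquier, Derived equivalences for symmetric groups
and $\sln_2$-categorification, Ann. of Math. 167 (2008).

\bibitem{CM1} S.~Creedon, V.~Mazorchuk, Consecutive patterns, Kostant's problem
and type $A_6$, arXiv:2503.07809.

\bibitem{CM2} S.~Creedon, V.~Mazorchuk, Kostant's problem for permutations of
shape $(n-2,1,1)$ and $(n-3,2,1)$, arXiv:2601.19537.

\bibitem{CM3} S.~Creedon, V.~Mazorchuk, Kostant cuspidal permutations,
arXiv:2601.09824.

\bibitem{Dr} V.~Drinfeld, On almost cocommutative Hopf algebras, and Quasi-Hopf
algebras, Leningrad Math. J. 1 (1990).

\bibitem{EK} P.~Etingof, D.~Kazhdan, Quantization of Lie bialgebras, part VI,
arXiv:math/0004042.

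\bibitem{GJ} O.~Gabber, A.~Joseph, On the Bernstein--Gelfand--Gelfand resolution
and the Duflo sum formula, Compositio Math. 43 (1981).

\bibitem{Ja} J.~C.~Jantzen, Einh\"ullende Algebren halbeinfacher Lie-Algebren,
Springer, 1983.

\bibitem{Jo} A.~Joseph, Kostant's problem, Goldie rank and the Gelfand--Kirillov
conjecture, Invent. Math. 56 (1980).

\bibitem{Jbook} A.~Joseph, Quantum groups and their primitive ideals, Springer,
1995.

\bibitem{JL} A.~Joseph, G.~Letzter, Verma module annihilators for quantized
enveloping algebras, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

\bibitem{Ka} J.~K\aa hrstr\"om, Kostant's problem and parabolic subgroups,
arXiv:0806.2917.

\bibitem{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim, S.-j.~Oh, Monoidal
categorification of cluster algebras, J. Amer. Math. Soc. 31 (2018).

\bibitem{KST} E.~Karolinsky, A.~Stolin, V.~Tarasov, Equivariant quantization of
Poisson homogeneous spaces and Kostant's problem, arXiv:0908.0349.

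\bibitem{Kas} M.~Kashiwara, Global crystal bases of quantum groups, Duke Math.
J. 69 (1993).

\bibitem{KiM} T.~Kildetoft, V.~Mazorchuk, Parabolic projective functors in type
$A$, Adv. Math. 301 (2016).

\bibitem{KM} H.~Ko, V.~Mazorchuk, Addendum and corrigendum to: Some homological
properties of category $\cO$, V, arXiv:2611.12892.

\bibitem{KMM} H.~Ko, V.~Mazorchuk, R.~Mr\dj en, Some homological properties of
category $\cO$, V, arXiv:2007.00342.

\bibitem{KP} H.~Kraft, C.~Procesi, Closures of conjugacy classes of matrices are
normal, Invent. Math. 53 (1979).

\bibitem{Le} B.~Leclerc, Imaginary vectors in the dual canonical basis of
$U_q(\mathfrak n)$, Transform. Groups 8 (2003).

\bibitem{LM} B.~Leclerc, H.~Miyachi, Constructible characters and canonical
bases, Represent. Theory 8 (2004).

\bibitem{LS} T.~Levasseur, J.~T.~Stafford, Rings of differential operators on
classical rings of invariants, Mem. Amer. Math. Soc. 81 (1989).

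\bibitem{Lu} G.~Lusztig, Introduction to quantum groups, Birkh\"auser, 1993.

\bibitem{MMM} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, Kostant's problem for fully
commutative permutations, arXiv:2205.09090.

\bibitem{MS1} V.~Mazorchuk, C.~Stroppel, Categorification of (induced) cell
modules and the rough structure of generalised Verma modules, Adv. Math. 219
(2008).

\bibitem{MS2} V.~Mazorchuk, C.~Stroppel, Categorification of Wedderburn's basis
for $\C[S_n]$, arXiv:0708.3949.

\bibitem{RS} B.~Rhoades, M.~Skandera, Temperley--Lieb immanants, Ann. Comb. 9
(2005).

\bibitem{SV} O.~Schiffmann, E.~Vasserot, Geometric construction of the global
base of the quantum modified algebra of $\widehat{\gl}_n$, Transform. Groups 5
(2000).

\bibitem{Sc} J.~Scott, Grassmannians and cluster algebras, Proc. London Math.
Soc. 92 (2006).

\end{thebibliography}
\end{document}
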